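\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\goi}{\textsc{goi}}
\newcommand{\ELL}{\textnormal{ELL}}
\newcommand{\MELL}{\textnormal{MELL}}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\plug}{\mathbin{::}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\case}{\mathtt{case}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Walk}{\operatorname{Walk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

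\title{Geometry of Interaction: The Limits of Execution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girard's Geometry of Interaction (\goi) programme asks for an interpretation of proofs by operators in which the execution formula returns the interpretation of the normal form. The usual models miss this equation once exponentials are present. We show that no model with finite dialects can satisfy it non-trivially. If an interpretation of Elementary Linear Logic by linear operators satisfies the equation, even up to variants, then it identifies the two Booleans placed under three boxes. Nothing is assumed about the way the connectives are interpreted. We then show that both finiteness conditions involved are needed. With countable dialects the equation can be satisfied for all of linear logic, by disjoint unions of transpositions. With no dialect and divergent executions it can be satisfied by graphs, provided contraction is not commutative. In particular, no interpretation by graphs that separates the Booleans is invariant under $\beta$-reduction.
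\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometry of Interaction}

In a \goi{} model \cite{towards}, each formula has a carrier, and a proof $\pi$ is an operator or a graph $\Int{\pi}$ on the sum of the carriers of its conclusions. A cut is computed by the \emph{execution} $\plug$, which solves a feedback equation or, for graphs, follows alternating paths. What makes this a model of cut elimination is the equation
\begin{equation}\label{exact}
\Int{\pi}\plug\Int{\rho}=\Int{\text{the normal form of the cut between $\pi$ and $\rho$}}.
\end{equation}
Seiller's paper on exponentials in interaction graphs \cite{seiller-exp}, which is our starting point, opens with this equation as the distinctive feature of the subject. We call an interpretation \emph{exact} when it satisfies it.

Exactness is easy for multiplicatives. It fails for exponentials, and the reason is well known. A box contains paths that join two of its auxiliary doors. When the box is cut against a weakening it disappears from the proof, but these paths never meet the cut, so the execution keeps them. Accordingly, Girard's first model \cite{goi1} satisfies \eqref{exact} only when the conclusion contains neither $\wn$ nor $\exists$. The soundness theorems of \cite{seiller-exp} for Elementary Linear Logic (\ELL) say that proofs are successful members of their types, and do not assert \eqref{exact}.

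This argument concerns one particular treatment of boxes, and there is much room for others. The inside of a box could be reachable only through its principal door. A weakening could cancel the unwanted paths by interference. One may also use a \emph{dialect}, a private space of states attached to each proof. Since dialects are compared only up to isomorphism, a proof could use its dialect to mask what remains of an erased box. We ask whether any such device can give an exact model.

\subsection{Execution and Erasure}

Earlier work avoids the difficulty in one of two ways. The first is to ask for less. Abramsky, Haghverdi and Scott \cite{ahs} require the structural maps to be natural only with respect to closed proofs, and the path-based accounts \cite{adlr,danosregnier} describe precisely which paths survive reduction. The second is to add a step after the execution. Game semantics retains only legal plays, and then takes a quotient \cite{ajm} or a saturation \cite{bder}.

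To our knowledge, neither an exact model of the exponentials nor a general obstruction to one has been given. The no-cloning and no-deleting theorems for compact closed categories \cite{nocloning} do not apply, since they concern structural rules that are not guarded by a modality. The negative results of \cite{seiller-exp} concern dereliction and digging for one given exponential.

\subsection{Contributions}

The main result is Theorem~\ref{main}: \emph{every exact interpretation of \ELL{} by linear operators with finite dialects identifies $\oc\oc\oc b_0$ and $\oc\oc\oc b_1$}, where $b_0,b_1$ are the two Booleans. Such a model cannot tell the two answers of a predicate apart. The carriers are arbitrary vector spaces. We do not assume that operators are partial isometries, that an axiom is an identity, or that $\Int{\oc\pi}$ is obtained from $\Int{\pi}$ in any particular way. The only link between the interpretations of different proofs is \eqref{exact}, and it is required only up to variants.

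The idea is that a box must be built without knowing whether it will be erased. If it is erased, its inputs must leave no trace. Up to a change of coordinates, the operator linking its inputs is therefore the one that interprets a row of weakenings. This forces the output of the box to be, in a suitable sense, of low degree in the inputs, and parity is not. The last step is the classical argument of Minsky and Papert \cite{perceptrons}.

The theorem has two finiteness hypotheses: dialects are finite, and the feedback equation has a unique solution. Neither can be dropped.
\begin{itemize}
\item With countably infinite dialects there is an exact interpretation of all of linear logic by disjoint unions of transpositions, in which every path is finite. It distinguishes the same proofs as the relational model (Theorem~\ref{countable}).
\item With no dialect, but with cycles allowed and paths counted without multiplicity, there is an exact interpretation of \ELL{} extended with dereliction and digging (Theorem~\ref{ground}).
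\end{itemize}
The second construction distinguishes the two premises of a contraction, and this too is unavoidable (Theorem~\ref{commutative}). As a consequence, graphs under execution form a model neither of linear logic nor of the simply typed $\lambda$-calculus.

\subsection{Outline of the paper}

Section~\ref{sec:defs} fixes the syntax and defines variants and exactness. Section~\ref{sec:finite} proves the main theorem and applies it to interaction graphs. Section~\ref{sec:countable} treats countable dialects and Section~\ref{sec:graphs} divergent executions. These three sections are independent of one another.

\section{Nets and Operators}\label{sec:defs}

\subsection{\ELL{} in a Nutshell}

By \ELL{} we mean second-order multiplicative linear logic with weakening, contraction and functorial promotion \cite{lll,danosjoinet}. The last rule turns $\pi:\Gamma\vdash A$ into the \emph{box} $\oc\pi:\oc\Gamma\vdash\oc A$. By \MELL{} we mean \ELL{} with two more rules, dereliction (from $A$ to $\wn A$) and digging (from $\wn\wn A$ to $\wn A$).

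Proofs are taken as proof nets, and the premises of a contraction are ordered. Every net has at least one conclusion, and it is \emph{closed} if it has only one. Cut elimination consists of the axiom, multiplicative and quantifier steps, and of the following steps for a box whose principal door is cut.
\begin{itemize}
\item Against an auxiliary door, the two boxes merge.
\item Against a weakening, a contraction, a dereliction or a digging, the box is respectively erased, duplicated, opened or put in a second box. The same structural rule then appears on each of its auxiliary doors.
\end{itemize}
Every net of \ELL{} has a unique normal form. We write $\pi(\nu_1,\dots,\nu_m)$ for the normal form of $\pi$ with closed nets $\nu_j$ cut against its hypotheses.

Let $\Bool_A=(A\otimes A)\multimap(A\otimes A)$, and let $\Bool=\Bool_X$ for an atom $X$. The \emph{Booleans} are the identity $b_0$ and the exchange $b_1$; their indices are read modulo $2$. Composition gives nets $p_m:\Bool^m\vdash\Bool$ with $p_m(b_{a_1},\dots,b_{a_m})=b_{a_1+\dots+a_m}$. We write $\underline{n}$ for the Church numerals of $\Nat=\forall X\,(\oc(X\multimap X)\multimap\oc(X\multimap X))$.

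For a finite set $S$, let $W^A_S$ be the axiom $X\vdash X$ with one weakened hypothesis $\oc A$ for each element of $S$. Write $[m]=\{1,\dots,m\}$. We shall use two instances of the erasing step.
\begin{itemize}
\item[(E1)] For $f:I^m\vdash O$, the cut of $\oc f$ against $W^O_{[1]}$ reduces to $W^I_{[m]}$.
\item[(E2)] For $\nu$ closed, the cut of $\oc\nu$ against the hypothesis $j$ of $W^I_S$ reduces to $W^I_{S\setminus j}$.
\end{itemize}

\subsection{Thick Operators}

\begin{definition}
A \emph{thick operator} on a complex vector space $H$ is a linear map $T$ on $H\otimes D$, where the \emph{dialect} $D$ is a non-zero finite-dimensional Hilbert space. It is \emph{dialect-free} if $D=\mathbf{C}$.

For $\xi\in H$ and a linear form $\varphi$ on $H$, the \emph{coefficient} $T_{\varphi,\xi}\in\End(D)$ is the map $d\mapsto(\varphi\otimes1)T(\xi\otimes d)$. We write $\alg(T)$ for the unital $\ast$-algebra generated by the coefficients. A \emph{moment of length $k$} is the normalised trace of a product of $k$ coefficients or adjoints of coefficients.
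\end{definition}

\begin{definition}[Variants]
Two thick operators on $H$ are \emph{variants}, written $T\approx T'$, if their corresponding moments are equal.
\end{definition}

Renaming the dialect gives a variant, and so does replacing $T$ by $T\otimes1$ on a larger dialect. We make the latter replacement silently: when operators with different dialects are combined, each acts as the identity on the dialects of the others.

\begin{lemma}\label{variants}
Let $T,T'$ be thick operators on $H$.
\begin{enumerate}
\item $T$ belongs to $\End(H)\otimes\alg(T)$. Moreover $T\approx T'$ if and only if $T'=(\id\otimes\theta)(T)$ for a trace-preserving $\ast$-isomorphism $\theta:\alg(T)\to\alg(T')$.
\item Let $\Phi(T)$ be obtained by sums, products, inverses and extraction of blocks from $T$ and from fixed operators with other dialects. Its coefficients lie in $\alg(T)\otimes\End(D'')$, where $D''$ is the product of those other dialects. If $T\approx T'$, then $\Phi(T')$ is defined as well, and it is the image of $\Phi(T)$ under $\id\otimes\theta\otimes\id$. In particular $\Phi(T)\approx\Phi(T')$.
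\end{enumerate}
\end{lemma}

\begin{proof}
Expand $T$ along a basis of $\End(D)$ that extends a basis of $\alg(T)$. The components outside $\alg(T)$ have zero coefficients, so they vanish.

Suppose that $T\approx T'$, and let $q$ be a $\ast$-polynomial in the coefficients. The number $\tr(q^*q)$ is the same for $T$ and $T'$. Since the trace is faithful, $q(T)\mapsto q(T')$ is well defined and injective. This is $\theta$. The converse is immediate.

For any space $H''$, the algebra $\End(H'')\otimes\alg(T)\otimes\End(D'')$ is the commutant of $1\otimes\alg(T)'\otimes1$, by the bicommutant theorem. It therefore contains the inverses of its invertible elements. The whole computation of $\Phi(T)$ takes place in such an algebra, and $\id\otimes\theta\otimes\id$ transports it.
\end{proof}

In particular, the only variants of a dialect-free operator $T$ are the $T\otimes1$.

\subsection{Execution and Exactness}

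Let $F$ act on $V\oplus C$ and $G$ on $C\oplus V'$. We denote their blocks by $F_{VC}$, and so on. The execution $F\plug G$ is defined when $1-G_{CC}F_{CC}$ is invertible. It maps $(\xi,\zeta)$ to the unique $(\xi',\zeta')$ such that, for some $\eta,\eta'$,
\[F(\xi,\eta)=(\xi',\eta'),\qquad G(\eta',\zeta)=(\eta,\zeta').\]
If $G$ acts on $C$ only, then
\[F\plug G=F_{VV}+F_{VC}(1-GF_{CC})^{-1}GF_{CV}.\]
In general, the $V$-block of $F\plug G$ is $F\plug G_{CC}$.

\begin{definition}
An \emph{interpretation with finite dialects} assigns to each formula a vector space $|A|=|A^\perp|$, and to each cut-free net $\pi$ with conclusions $A_1,\dots,A_n$ a thick operator $\Int{\pi}$ on $|A_1|\oplus\dots\oplus|A_n|$. It is \emph{exact} if, whenever the cut of two cut-free nets $\pi,\rho$ has normal form $\sigma$, the execution $\Int{\pi}\plug\Int{\rho}$ is defined and is a variant of $\Int{\sigma}$.
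\end{definition}

By Lemma~\ref{variants}, exactness extends to several cuts performed one after the other.

\begin{remark}\label{scope}
The definition covers bounded operators on Hilbert spaces whenever $G_{CC}F_{CC}$ is nilpotent, or has spectral radius less than $1$. It covers thick graphs with complex weights, through their adjacency operators on finitely supported vectors, whenever only finitely many alternating paths leave each vertex. It also covers the successful graphings of \cite{seiller-exp} with finite dialects, which act on $L^2$ spaces as partial symmetries, whenever alternating paths have bounded length.
\end{remark}

\section{Impossibility with Finite Dialects}\label{sec:finite}

\subsection{Three Lemmas}

For operators $K,A$ on the same space, we set
\[\Green(K,A)=(1-AK)^{-1}A\]
when the inverse exists. Thus $x=\Green(K,A)s$ is the unique solution of $x=A(Kx+s)$.

\begin{lemma}[Elimination]\label{elim}
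Let $K$ act on $C\oplus C'$, $A$ on $C$ and $A'$ on $C'$, and suppose that $K\plug A'$ is defined. Then $\Green(K,A\oplus A')$ is defined if and only if $\Green(K\plug A',A)$ is, and the latter is the $C$-block of the former.
\end{lemma}

\begin{proof}
The $C'$-block of $1-(A\oplus A')K$ is invertible by hypothesis, and its Schur complement is $1-A(K\plug A')$. This proves the first claim. For $s\in C$, solve the $C'$-component of $x=(A\oplus A')(Kx+s)$ and substitute. What remains is $x_C=A((K\plug A')x_C+s)$.
\end{proof}

The same substitution shows that successive executions against $A'$ and $A$ compute the execution against $A\oplus A'$.

The next lemma is the change of coordinates announced in the introduction. One should think of $F$ as a box with principal door $R$, of $A$ as its inputs, and of $w$ as a weakening.

\begin{lemma}[Exchange]\label{exchange}
Let $F$ act on $R\oplus C$ and $w$ on $R$, and suppose that $K=F\plug w$ is defined. There are linear maps $L,M,M'$, depending only on $F$ and $w$, with the following property. Whenever $A$ acts on $C$, and $Q=F\plug A$, $(1-wQ)^{-1}$ and $\Green(K,A)$ are defined,
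\[Q(1-wQ)^{-1}=L+M\,\Green(K,A)\,M'.\]
\end{lemma}

\begin{proof}
Let $J=(1-wF_{RR})^{-1}$, and put
\[L=F_{RR}J,\qquad M=F_{RC}+F_{RR}JwF_{RC},\qquad M'=F_{CR}J.\]
Given $r$, let $x_R=(1-wQ)^{-1}r$ and $y_R=Qx_R$, so that $x_R=wy_R+r$. By definition of $Q$, there are $x_C,y_C$ with $F(x_R,x_C)=(y_R,y_C)$ and $x_C=Ay_C$. It follows that $x_R=J(r+wF_{RC}x_C)$, whence
\[y_C=M'r+Kx_C,\qquad y_R=Lr+Mx_C.\]
The first equality gives $x_C=A(Kx_C+M'r)$, that is, $x_C=\Green(K,A)M'r$. It remains to substitute in the second.
\end{proof}

\begin{lemma}[Definability]\label{definable}
Let $p\geqslant2$ and $g_1,\dots,g_m:\{0,\dots,p-1\}\to\{0,1\}$. There is a cut-free net $f:\Nat^m\vdash\oc\oc\Bool$ of \ELL{} such that, for all $n_1,\dots,n_m<p$,
\[f(\underline{n_1},\dots,\underline{n_m})=\oc\oc b_{g_1(n_1)+\dots+g_m(n_m)}.\]
\end{lemma}

\begin{proof}
Let $Z=(\oc\Bool)^{\otimes p}$, and let $s:Z\multimap Z$ be the cyclic shift to the left. Let $e_j:(Z\multimap Z)\vdash\oc\Bool$ apply its hypothesis to $\oc b_{g_j(0)}\otimes\dots\otimes\oc b_{g_j(p-1)}$, return the first component and weaken the others. Instantiate a numeral at $Z$, apply it to $\oc s$, and pass the result to $\oc e_j$. This defines a net $\Nat\vdash\oc\oc\Bool$ that sends $\underline{n}$ to $\oc\oc b_{g_j(n)}$ for $n<p$. Cut these $m$ nets against $\oc\oc p_m$ and normalise.
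\end{proof}

\subsection{The Impossibility Theorem}

\begin{theorem}\label{main}
Every exact interpretation of \ELL{} with finite dialects satisfies $\Int{\oc\oc\oc b_0}\approx\Int{\oc\oc\oc b_1}$.
\end{theorem}

\begin{proof}
Let $I=\Nat$, $O=\oc\oc\Bool$ and $R=|\oc O|$. Let $C_1,C_2,\dots$ be copies of $|\oc I|$. We use the following operators:
\begin{itemize}
\item $Q_\varepsilon=\Int{\oc\oc\oc b_\varepsilon}$, for $\varepsilon=0,1$;
\item $A(n)=\Int{\oc\underline{n}}$, whose dialect we call $E_n$;
\item $w$, the $R$-block of $\Int{W^O_{[1]}}$;
\item $K_S$, the block of $\Int{W^I_S}$ on $\bigoplus_{j\in S}C_j$.
\end{itemize}
By exactness, $Y_\varepsilon=Q_\varepsilon(1-wQ_\varepsilon)^{-1}$ is defined. We have $1+wY_\varepsilon=(1-wQ_\varepsilon)^{-1}$, and so $Q_\varepsilon=Y_\varepsilon(1+wY_\varepsilon)^{-1}$. By Lemma~\ref{variants}, it suffices to prove that $Y_0\oplus w\approx Y_1\oplus w$.

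Fix a moment, of length $k\geqslant1$, and let $\mu_0,\mu_1$ be its values on these two operators. Put $m=2k+1$ and $\alg=\alg(K_{[m]})$. We shall compute a weighted sum of moments in two ways.

\smallskip\noindent\emph{Step 1: choice of the weights.}
Fix $j\in[m]$, and let $\mathfrak{B}_j=\alg(K_{[m]\setminus j})$. By (E2), the execution of $K_{[m]}$ against $A(n)$ on $C_j$ is a variant of $K_{[m]\setminus j}$. Hence there is a unital $\ast$-homomorphism $\theta_{j,n}:\mathfrak{B}_j\to\alg\otimes\End(E_n)$ such that
\[K_{[m]}\plug A(n)=(\id\otimes\theta_{j,n})(K_{[m]\setminus j}).\]
Choose bases $(a_\alpha)$ of $\alg$ and $(c_\beta)$ of $\mathfrak{B}_j$, and write
\[\theta_{j,n}(c_\beta)=\sum_\alpha a_\alpha\otimes e_{\alpha\beta}(n).\]
Let $\mathcal{F}_j$ be the space of functions on $\N$ spanned by
\[n\longmapsto\tr\bigl(e_{\alpha_1\beta_1}(n)\cdots e_{\alpha_l\beta_l}(n)\bigr),\qquad 0\leqslant l\leqslant k.\]
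It is finite-dimensional and contains the constants. Since $\N$ is infinite, there is a non-zero, finitely supported $\lambda_j:\N\to\mathbf{C}$ such that
\begin{equation}\label{annihilate}
\sum_n\lambda_j(n)h(n)=0\qquad\text{for all }h\in\mathcal{F}_j.
\end{equation}
Pick $r_j$ with $\lambda_j(r_j)\neq0$, and let $g_j$ be the indicator function of $r_j$. From now on, $\vec n$ ranges over the product of the supports of the $\lambda_j$, and $\lambda(\vec n)=\prod_j\lambda_j(n_j)$.

\smallskip\noindent\emph{Step 2: the box is used.}
Let $f$ be given by Lemma~\ref{definable} for the functions $g_j$ and a bound $p$ above all the supports. Put $F=\Int{\oc f}$ and, for a given $\vec n$,
\[A=\bigoplus_jA(n_j),\qquad Q=F\plug A,\qquad \varepsilon(\vec n)=\sum_jg_j(n_j)\bmod 2.\]
By exactness, $Q\approx Q_{\varepsilon(\vec n)}$. Therefore $Y=Q(1-wQ)^{-1}$ is defined, and $Y\oplus w\approx Y_{\varepsilon(\vec n)}\oplus w$. The value on $Y\oplus w$ of the chosen moment is thus
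\[\mu(\vec n)=\frac{\mu_0+\mu_1}{2}+\frac{\mu_0-\mu_1}{2}\prod_j(-1)^{g_j(n_j)}.\]
Each $\lambda_j$ has sum zero, by \eqref{annihilate}. Consequently
\begin{equation}\label{used}
\sum_{\vec n}\lambda(\vec n)\mu(\vec n)=\frac{\mu_0-\mu_1}{2}\prod_j\bigl(-2\lambda_j(r_j)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: the box is erased.}
Let $D$ be the product of the dialects of $F$ and $w$. By (E1), $K=F\plug w$ is a variant of $K_{[m]}$. So $K=(\id\otimes\iota)(K_{[m]})$ for a unital $\ast$-homomorphism $\iota:\alg\to\End(D)$, which does not depend on $\vec n$. By (E2), the $A(n_j)$ can be executed against $K$ one after the other, so $\Green(K,A)$ is defined by Lemma~\ref{elim}. Lemma~\ref{exchange} gives
\[Y=L+M\,\Green(K,A)\,M',\]
where $L,M,M'$ have dialect $D$ and do not depend on $\vec n$.

Since $D$ is finite-dimensional, $M$ and $M'$ are finite sums of tensors of a map between carriers with an element of $\End(D)$. Expanding the moment, we can therefore write $\mu(\vec n)$ as a finite sum of terms
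\begin{equation}\label{term}
\tr(d_0\,\gamma_1\,d_1\cdots\gamma_l\,d_l),\qquad l\leqslant k.
\end{equation}
Here each $d_i$ lies in $\End(D)$. Each $\gamma_i$ is a coefficient, or the adjoint of a coefficient, of a block of $\Green(K,A)$ from some $C_u$ to some $C_v$. The list of terms, the $d_i$, the indices $u,v$, and the vectors and forms that define the coefficients are all independent of $\vec n$.

A term involves at most $2k<m$ indices. Let $j$ be an index that it misses, and put $A^-=\bigoplus_{i\neq j}A(n_i)$. By Lemma~\ref{elim}, the $\gamma_i$ come from blocks of $\Green(K\plug A(n_j),A^-)$. Now $K\plug A(n_j)$ is the image of $K_{[m]\setminus j}$ under the homomorphism $\theta=(\iota\otimes\id)\circ\theta_{j,n_j}$. Hence
\[\Green(K\plug A(n_j),A^-)=(\id\otimes\theta\otimes\id)\bigl(\Green(K_{[m]\setminus j},A^-)\bigr),\]
and the operator to which the homomorphism is applied does not depend on $n_j$. It follows that
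\[\gamma_i=\sum_{\alpha,\beta}\iota(a_\alpha)\otimes e_{\alpha\beta}(n_j)\otimes h_{i\beta},\]
where the $h_{i\beta}$ act on the dialect of $A^-$ and do not depend on $n_j$. This holds for adjoints too, since $\theta$ is a $\ast$-homomorphism.

Substitute these expressions in \eqref{term}. The trace factorises over the three tensor factors. As a function of $n_j$, with the other $n_i$ fixed, the term is therefore the restriction of an element of $\mathcal{F}_j$. By \eqref{annihilate}, its sum against $\lambda$ is zero.

This holds for every term, so the left-hand side of \eqref{used} vanishes, and $\mu_0=\mu_1$.
\end{proof}

\subsection{Consequences for Interaction Graphs}

Numerals were needed only to outnumber the dialects of the weakenings. In the usual models these dialects are trivial, and much less logic suffices.

\begin{corollary}\label{small}
Consider an exact interpretation with finite dialects of \ELL{} without quantifiers and without contraction. If the nets $W^{\Bool}_S$ are interpreted by dialect-free operators, then $\Int{\oc b_0}\approx\Int{\oc b_1}$.
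\end{corollary}

\begin{proof}
Follow the proof of Theorem~\ref{main} with $I=O=\Bool$, $Q_\varepsilon=\Int{\oc b_\varepsilon}$, and $A(n)=\Int{\oc b_n}$ for $n\in\{0,1\}$. The algebras $\alg$ and $\mathfrak{B}_j$ are now $\mathbf{C}$, so $\mathcal{F}_j$ consists of the constants. Take $\lambda_j(0)=1$, $\lambda_j(1)=-1$, $r_j=1$ and $f=p_m$.
\end{proof}

The nets used in this corollary are derivable in the polarised calculus $\ELL_{\mathrm{pol}}$ of \cite{seiller-exp}. There, weakened axioms and boxes have a single slice. For such operators, being variants means being equal. Hence, within the setting of Remark~\ref{scope}, no other choice of microcosm, perennisation or implementation of promotion makes the construction exact while keeping the boxed Booleans distinct.

\section{Exactness with Countable Dialects}\label{sec:countable}

In this section a proof is a countable family $(s_d)_{d\in D}$ of matchings on the disjoint union of the carriers of its conclusions. The $s_d$ are its \emph{slices}. In the terms of \cite{seiller-exp}, this is a thick graph with countable dialect $D$ which is a disjoint union of transpositions. The execution of $(s_d)_{d\in D}$ and $(s'_e)_{e\in D'}$ is $(s_d\plug s'_e)_{(d,e)\in D\times D'}$, where $s\plug s'$ joins the ends of the alternating paths whose ends are outside the cut. Two families are identified when they differ by a bijection of dialects.

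We start from a \emph{relational interpretation}. This consists of countable sets $\|A\|=\|A^\perp\|$ and, for each proof $\pi$ of $\vdash A_1,\dots,A_n$, a relation $[\pi]\subseteq\prod_i\|A_i\|$. Cut must be interpreted by composition, and $[\pi]$ must be invariant under cut elimination.

The multiset relational model of propositional linear logic, with additives and the usual promotion rule, is an example. For \ELL{} and \MELL{}, one may erase the quantifiers and use the untyped relational semantics \cite{dcpt}. We add a dummy point to each $\|A\|$, so that it is not empty.

\subsection{Tours}

The following construction is inspired by Girard's cyclic permutations \cite{multiplicatives}. In each pair of dual formulas, call one \emph{even} and the other \emph{odd}. Let
\[|A|=\{(a,n,k)\mid a\in\|A\|,\ n\geqslant1,\ k\in\mathbf{Z}/2n\mathbf{Z}\}.\]
We call $(a,n)$ a \emph{tag} and $a$ its \emph{point}. Once a tag is fixed, we denote a vertex by $k$ alone. The \emph{arcs} of a tag on $A$ are the $n$ pairs $(k,k+1)$ where $k$ has the parity of $A$. They are cyclically ordered by $k$. The \emph{tail} of such an arc is $k$ and its \emph{head} is $k+1$.

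\begin{definition}
Choose a tag on each formula of a non-empty sequent. Choose a cyclic order on all the resulting arcs that extends the cyclic order on each formula. The matching that joins the head of each arc to the tail of the next is called a \emph{tour}.
\end{definition}

A tour covers exactly the vertices of its tags. A proper subgraph of a tour is therefore never a tour.

\begin{lemma}\label{tours}
Let $\Gamma,\Delta$ be non-empty, and let $t$ and $t'$ be tours on $\Gamma,A$ and on $A^\perp,\Delta$. There is no alternating cycle between them. Moreover:
\begin{enumerate}
\item If their tags on the cut agree, then $t\plug t'$ is a tour with the remaining tags. Each edge of $t$ and of $t'$ lies on exactly one of the paths that form it.
\item Otherwise, $t\plug t'$ is a proper subgraph of a tour.
\item For every tour $t''$ on $\Gamma,\Delta$ and every $a\in\|A\|$, there are $t,t'$ as in (1), with point $a$ on the cut, such that $t\plug t'=t''$ and each of the paths uses an edge of $t$ and an edge of $t'$.
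\end{enumerate}
\end{lemma}

Here the hypothesis is that the sequent $\Gamma,\Delta$ has at least one formula; one of the two lists may be empty.

\begin{proof}
We may assume that $A$ is even.

Suppose that the common tag is $(a,n)$. For odd $k$, let $u_k$ be the list, possibly empty, of the arcs of $\Gamma$ that $t$ places between the head $k$ and the tail $k+1$ on $A$. For even $k$, define $u_k$ in the same way from $t'$ and $\Delta$. If $u_k$ is empty, the corresponding tour joins $k$ to $k+1$. Otherwise it joins $k$ to the first tail of $u_k$, each head in $u_k$ to the next tail, and the last head to $k+1$.

Some $u_k$ is not empty. The alternating paths therefore join each head to the next tail in the cyclic word $u_0u_1\cdots u_{2n-1}$, and each edge is used once. This word has the correct cyclic order on each formula. This proves (1).

If the tags differ, no path crosses the cut. List the arcs of $\Gamma$ in the order of $t$, starting after an arc of $A$. Append the arcs of $\Delta$ in the order of $t'$, starting after an arc of $A^\perp$. The tour defined by this list contains $t\plug t'$. It also covers the first tail of the list, which $t\plug t'$ does not. This proves (2).

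For (3), let $\alpha_0,\dots,\alpha_{l-1}$ be the arcs of $t''$ in order, and take $n=2l$. Put $\alpha_q$ in $u_{4q+1}$ if it belongs to $\Gamma$, and in $u_{4q}$ otherwise. Leave all other lists empty. These lists define $t$ and $t'$. The path leaving $\alpha_q$ crosses the empty lists $u_{4q+2}$ and $u_{4q+3}$, so it uses an edge of each tour.
\end{proof}

\subsection{Interpretation of Proofs}

Let $\mathcal{S}(\pi)$ consist of the tours whose points form a tuple of $[\pi]$, together with \emph{all} proper subgraphs of tours on the conclusions of $\pi$. This set is countable. We let $\Int{\pi}$ be the family, with dialect $\mathcal{S}(\pi)\times\N$, in which each element of $\mathcal{S}(\pi)$ occurs infinitely often.

\begin{theorem}\label{countable}
This interpretation is exact up to a bijection of dialects, and all the alternating paths in its executions are finite. Two proofs of a sequent have the same interpretation if and only if they have the same relational interpretation.
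\end{theorem}

\begin{proof}
Let $\sigma$ be the normal form of a cut between $\pi$ and $\rho$. Every slice of $\Int{\pi}\plug\Int{\rho}$ occurs countably infinitely often. It is therefore enough to show that
\[\{s\plug s'\mid s\in\mathcal{S}(\pi),\ s'\in\mathcal{S}(\rho)\}=\mathcal{S}(\sigma).\]

Let $s\subseteq t$ and $s'\subseteq t'$, where $t,t'$ are tours. By Lemma~\ref{tours}, $s\plug s'$ is a proper subgraph of a tour unless $s=t$, $s'=t'$ and the tags on the cut agree. In that case it is a tour, and its points form a tuple of the composite of $[\pi]$ and $[\rho]$, which is $[\sigma]$.

Conversely, let $t''$ be a tour in $\mathcal{S}(\sigma)$. Its tuple belongs to the composite relation through some $a\in\|A\|$. Lemma~\ref{tours}(3) factorises $t''$ into tours of $\mathcal{S}(\pi)$ and $\mathcal{S}(\rho)$.

Now let $s''$ be a proper subgraph of an arbitrary tour $t''$. Factorise $t''$ by Lemma~\ref{tours}(3), with any $a$. For each edge of $t''$ that is missing from $s''$, delete from the corresponding path one edge of $t$ and one edge of $t'$. We obtain two proper subgraphs of tours, whose execution is $s''$.

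Paths are finite because slices are finite and there are no cycles. Finally, $[\pi]$ is the set of tuples of points of the tours among the slices of $\Int{\pi}$, which gives the last claim.
\end{proof}

The relational model is injective on multiplicative exponential proof nets \cite{decarvalho}, so this model is as well. Its operators are partial symmetries, and its executions are weakly nilpotent, as in \cite{goi2}. Its dynamics is admittedly poor: a path only checks that two slices agree on the cut. Its purpose here is to show that Theorem~\ref{main} really depends on the finiteness of dialects.

\section{Divergent Executions}\label{sec:graphs}

We now remove dialects, and also every condition of convergence. An \emph{interpretation by graphs} assigns to each formula a set $|A|=|A^\perp|$, and to each cut-free net a binary relation on the disjoint union of the carriers of its conclusions. The execution relates two vertices outside the cut when at least one alternating path leads from the first to the second. It is always defined, and exactness means that \eqref{exact} holds literally.

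\subsection{An Exact Interpretation by Graphs}

Since the paths of an erased box cannot be removed, we shall hide them in a complete graph.

Fix a countably infinite set $U$, and two more symbols $\mathsf{t}$ and $\mathsf{g}$. Fix three bijections: from $U\sqcup U$ to $U$; from $\N\times(U\cup\{\mathsf{t}\})$ to $U$, written $\langle i,z\rangle$; and from $\N\times\N$ to $\N$, written $i\bullet j$. The vertices $\langle i,z\rangle$ with a given $i$ form \emph{column $i$}.

We view a net as a set of links whose ports are joined by wires. A cut is a wire, and a box counts as a single link. Each link receives an undirected graph, possibly with loops. Its vertices are a copy of $U$ on each port, and the \emph{ground} $\mathsf{g}$.

A \emph{walk} is a sequence of edges of these graphs in which consecutive edges meet at the same element of $U$, at the two ends of a wire. The graph $\Walk(\pi)$ has as vertices the ground and the copies of $U$ on the conclusions of $\pi$. It joins two vertices when they are the ends of a walk.

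\begin{definition}
The graphs of the links have the following edges.
\begin{itemize}
\item \emph{Axiom, quantifiers.} Each $u$ on one port is joined to $u$ on the other.
\item \emph{Multiplicatives.} The premises are joined to the conclusion along the bijection $U\sqcup U\to U$.
\item \emph{Weakening.} Every vertex is joined to $\mathsf{g}$.
\item \emph{Contraction.} On the left and right premises, $\langle i,z\rangle$ is joined respectively to $\langle 2i,z\rangle$ and $\langle 2i+1,z\rangle$ on the conclusion.
\item \emph{Dereliction.} On the premise, $u$ is joined to $\langle0,u\rangle$ on the conclusion. The columns $i\geqslant1$ of the conclusion are joined to $\mathsf{g}$.
\item \emph{Digging.} On the premise, $\langle i,\langle j,z\rangle\rangle$ is joined to $\langle i\bullet j,z\rangle$ on the conclusion, and $\langle i,\mathsf{t}\rangle$ is joined to $\langle i\bullet j,\mathsf{t}\rangle$ for every $j$.
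\item \emph{Box $\oc\pi$.} Column $i$ carries a copy of $\Walk(\pi)$, with $u$ renamed $\langle i,u\rangle$ and $\mathsf{g}$ unchanged. The vertex $\langle i,\mathsf{t}\rangle$ of the principal door is the \emph{$i$-th trap}. It is joined to $\mathsf{g}$ and to every vertex of column $i$ on every door, itself included.
\end{itemize}
\end{definition}

Call a vertex \emph{grounded} if it is $\mathsf{g}$ or a neighbour of $\mathsf{g}$. Let $\cl(G)$ be $G$ with all edges between grounded vertices added, loops included. We put $|A|=U\cup\{*\}$ for every formula $A$. The graph $\Int{\pi}$ is the inverse image of $\cl\Walk(\pi)$ under the map that sends the vertex $*$ of each conclusion to $\mathsf{g}$.

\begin{lemma}\label{context}
Replacing a subnet of $\pi$, at any depth, by one with the same $\cl\Walk$ does not change $\cl\Walk(\pi)$.
\end{lemma}

\begin{proof}
Splitting walks shows that a subnet may be treated as a single link, carrying its graph $\Walk$. Suppose that we replace the graph of a link by its closure, and consider a walk that uses added edges. The first added edge starts at a grounded vertex of the link. So the walk either starts at $\mathsf{g}$, or can be diverted at that point to $\mathsf{g}$ along an old edge. Its first end was therefore already grounded, and so was its last end, by symmetry. Thus $\cl\Walk$ is unchanged.

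Finally, the closure of the graph of a box depends only on $\cl\Walk$ of its content, because all columns share the ground. We conclude by induction on the depth.
\end{proof}

\begin{theorem}\label{ground}
This interpretation of \MELL{} is invariant under every step of cut elimination, and it interprets cut by execution. It is therefore exact. It distinguishes $\oc^kb_0$ from $\oc^kb_1$ for all $k\geqslant0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{context}, invariance follows if the two sides of each step have the same $\cl\Walk$. A bare wire is read as an axiom. The axiom, multiplicative and quantifier steps are immediate. There remain five steps for a box $\oc\pi$.

\emph{Contraction.} The even and odd columns of the box form two copies of its graph. The contractions on the auxiliary doors interleave them again.

\emph{Weakening.} Every vertex of an auxiliary door is grounded through its trap. On both sides, the closure is the complete graph.

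\emph{Dereliction.} The columns $i\geqslant1$ are treated as for a weakening. The dereliction has no edge at $\langle0,\mathsf{t}\rangle$, so the $0$-th trap contributes no walk. What remains in column $0$ is $\Walk(\pi)$, renamed as by derelictions on the auxiliary doors.

\emph{Auxiliary door of $\oc\rho$.} Walks stay in one column. Those that meet no vertex $\langle i,\mathsf{t}\rangle$ are the walks of the cut between $\pi$ and $\rho$. A walk that meets the trap of $\oc\pi$ continues, in $\oc\rho$, along the only edge at that vertex, and this edge leads to the trap of $\oc\rho$. So every other walk has the trap of $\oc\rho$ as one of its ends. Conversely, that trap reaches $\mathsf{g}$ and every remaining vertex of its column, either directly or through the trap of $\oc\pi$. This is the graph of the merged box.

\emph{Digging.} The free ports are the auxiliary doors and the premise of the digging. On both sides we find the following edges, and no others.
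\begin{itemize}
\item For all $i,j$, there is a copy of one column of the graph of $\oc\pi$. It lies on the vertices $\langle i\bullet j,z\rangle$ of the auxiliary doors and $\langle i,\langle j,z\rangle\rangle$ of the premise.
\item The vertex $\langle i,\mathsf{t}\rangle$ of the premise is joined to itself, to $\mathsf{g}$, and to all the vertices just listed with this value of $i$.
\end{itemize}
Before the step, the second family comes from the traps of index $i\bullet j$. After it, it comes from the $i$-th trap of the outer box.

We next check that cut is execution. By the proof of Lemma~\ref{context}, we may compute the cut of $\pi$ and $\rho$ from two links carrying $\cl\Walk(\pi)$ and $\cl\Walk(\rho)$. An alternating path between $\Int{\pi}$ and $\Int{\rho}$ that avoids the vertex $*$ of the cut gives a walk. One that meets this vertex has both its ends grounded.

Conversely, a walk between vertices other than $\mathsf{g}$ is an alternating path. Every grounded vertex, and every vertex $*$ outside the cut, has an alternating path to the vertex $*$ of the cut. Two such paths can be joined there, using the loop at $*$ if alternation requires it. This accounts for all edges of the closure.

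Lastly, in $\Int{\oc^kb_\varepsilon}$ no vertex $\langle i_1,\dots\langle i_k,u\rangle\dots\rangle$ with $u\in U$ is grounded. The edges between such vertices form copies of $\Walk(b_\varepsilon)$, and $\Walk(b_0)\neq\Walk(b_1)$.
\end{proof}

\subsection{Impossibility Results for Commutative Contraction}

Call an interpretation \emph{symmetric} if it is unchanged when the premises of a contraction are exchanged, one of them being a weakening. This holds if contraction is commutative. It also holds if weakening is a unit for contraction.

\begin{theorem}\label{commutative}
Every exact and symmetric interpretation by graphs of quantifier-free \ELL{} satisfies $\Int{\oc\oc b_0}=\Int{\oc\oc b_1}$.
\end{theorem}

\begin{proof}
Let $x$ be a hypothesis of type $\Bool_{\oc A}$, and let $P_0,P_1$ be boxes with conclusion $\oc A$. The net $\case(x,P_0,P_1)$ applies $x$ to $P_0\otimes P_1$, returns the first component and weakens the second. The hypotheses common to the two boxes are contracted. Define
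\begin{align*}
n_c(z)&=p_2(b_c,z),\\
\tau_c(y,z)&=\case(y,\oc n_c(z),\oc n_{c+1}(z)),\\
\tau(x,y,z)&=\case(x,\oc\tau_0(y,z),\oc\tau_1(y,z)).
\end{align*}
For $a\in\{0,1\}^3$, write $|a|=a_1+a_2+a_3\bmod 2$. On the inputs $b_{a_1}$, $\oc b_{a_2}$ and $\oc\oc b_{a_3}$, the net $\tau$ reduces to $\oc\oc b_{|a|}$.

Suppose that we supply only two of the inputs, and let $c$ be the sum of their indices. Depending on which input is left out, the normal form is
\[\case(x,\oc\oc b_c,\oc\oc b_{c+1}),\qquad \oc\,\case(y,\oc b_c,\oc b_{c+1}),\qquad\text{or}\qquad\oc\oc n_c(z).\]
In the last two cases there are also contractions with a weakened premise, and only the side of that premise depends on the inputs. By exactness and symmetry, \emph{the execution of $\Int{\tau}$ against two inputs depends only on the sum of their indices}.

Let $C_1,C_2,C_3$ be the carriers of the hypotheses of $\tau$, and fix a vertex $u$ of its conclusion. Consider the alternating paths between $\Int{\tau}$ and the three inputs given by $a$. Let $\mathcal{R}_i(a)\subseteq C_i$ be the set of vertices at which such a path from $u$ can end with an edge of the $i$-th input. This set is determined by the $i$-th input and by the execution of $\Int{\tau}$ against the other two. Writing $a^k$ for $a$ with its $k$-th bit flipped, we obtain
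\begin{equation}\label{flip}
\mathcal{R}_i(a^k)=\mathcal{R}_i(a^{k'})\qquad\text{whenever }k,k'\neq i.
\end{equation}

Take an edge from $u$ to $v$ in $\Int{\oc\oc b_{|a|}}$, and a path for the inputs $a$ that produces it. Let $v_1,\dots,v_n$ be the targets of its input edges, with $v_l\in C_{i_l}$. We claim that $v_l\in\mathcal{R}_{i_l}(a^k)$ for all $k\neq i_l$.

We argue by induction on $l$. Choose $k$ different from $i_l$ and, if $l>1$, from $i_{l-1}$. With the inputs $a^k$, the path can be started at $u$ if $l=1$, and it can reach $v_{l-1}$ if $l>1$. The next two edges belong to $\Int{\tau}$ and to the input $i_l$, and neither graph has changed. So $v_l\in\mathcal{R}_{i_l}(a^k)$, and \eqref{flip} gives the claim for the other value of $k$.

The last edge of the path belongs to $\Int{\tau}$. There is thus a path from $u$ to $v$ for some inputs $a^k$; this is clear also when $n=0$. Hence $\Int{\oc\oc b_{|a|}}\subseteq\Int{\oc\oc b_{|a|+1}}$. Since $a$ is arbitrary, the two graphs are equal.
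\end{proof}

\begin{corollary}
Give graphs to the $\beta$-normal simply typed $\lambda$-terms, with one carrier for the result and one for each free variable. If the substitution of a closed term, followed by normalisation, is interpreted by execution, then $\lambda st.s$ and $\lambda st.t$ have the same graph.
\end{corollary}

\begin{proof}
Use the previous argument with
\[\tau=\lambda st.\,x\,(y\,(zst)\,(zts))\,(y\,(zts)\,(zst)).\]
If two of the variables are replaced by Booleans and $v$ is the third, the normal form is $\lambda st.\,vst$ or $\lambda st.\,vts$, according to the sum of their indices.
\end{proof}

Graphs under execution form a compact closed category, obtained by the Int construction \cite{jsv} from relations with disjoint union as tensor product.

\begin{corollary}
This category has no linear exponential comonad.
\end{corollary}

\begin{proof}
Such a comonad would give an exact interpretation by graphs in which contraction is commutative. Theorem~\ref{commutative} would then identify $\oc\oc b_0$ and $\oc\oc b_1$. Two derelictions would identify the identity and the exchange on $X\otimes X$. But these differ as soon as the carrier of $X$ is not empty.
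\end{proof}

\section{Conclusion and Perspectives}

The mismatch between execution and cut elimination is not an accident of the known constructions. With finite dialects and a convergent execution, it is present in every non-degenerate model of \ELL. It can be removed by an infinite dialect or by a divergent execution. Both of our constructions work in the same way: they do not remove what an erased proof leaves behind, but include every possible residue in advance. The finiteness that gives the models of \cite{seiller-exp} a convergent measurement is precisely what rules this out.

Our results concern equality of operators up to variants. They do not exclude invariance up to an observational equivalence defined from types, and they say nothing about the complexity classes that such models may capture.

Three cases remain open. The first is that of continuous dialects with a finite trace, as in \cite{seiller-full}, where the dimension count in Step~1 is not available. The second is that of feedback equations solved without invertibility \cite{goi4}. The third concerns Theorem~\ref{ground}, which is proved for functorial promotion with a separate digging rule. We do not know whether an exact interpretation by graphs exists for the usual promotion rule with ordered contraction.

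\begin{thebibliography}{99}

\bibitem{nocloning} S.~Abramsky. No-cloning in categorical quantum mechanics. In \emph{Semantic Techniques in Quantum Computation}. Cambridge University Press, 2009.

\bibitem{ahs} S.~Abramsky, E.~Haghverdi and P.~Scott. Geometry of interaction and linear combinatory algebras. \emph{Mathematical Structures in Computer Science} 12(5), 2002.

\bibitem{ajm} S.~Abramsky, R.~Jagadeesan and P.~Malacaria. Full abstraction for PCF. \emph{Information and Computation} 163(2), 2000.

\bibitem{adlr} A.~Asperti, V.~Danos, C.~Laneve and L.~Regnier. Paths in the lambda-calculus. In \emph{LICS}, 1994.

\bibitem{bder} P.~Baillot, V.~Danos, T.~Ehrhard and L.~Regnier. Believe it or not, AJM's games model is a model of classical linear logic. In \emph{LICS}, 1997.

\bibitem{decarvalho} D.~de Carvalho. The relational model is injective for multiplicative exponential linear logic. In \emph{CSL}, 2016.

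\bibitem{dcpt} D.~de Carvalho, M.~Pagani and L.~Tortora de Falco. A semantic measure of the execution time in linear logic. \emph{Theoretical Computer Science} 412(20), 2011.

\bibitem{danosjoinet} V.~Danos and J.-B.~Joinet. Linear logic and elementary time. \emph{Information and Computation} 183(1), 2003.

\bibitem{danosregnier} V.~Danos and L.~Regnier. Proof-nets and the Hilbert space. In \emph{Advances in Linear Logic}. Cambridge University Press, 1995.

\bibitem{multiplicatives} J.-Y.~Girard. Multiplicatives. In \emph{Logic and Computer Science: New Trends and Applications}. Rendiconti del Seminario Matematico, Torino, 1987.

\bibitem{towards} J.-Y.~Girard. Towards a geometry of interaction. In \emph{Categories in Computer Science and Logic}. AMS, 1989.

\bibitem{goi1} J.-Y.~Girard. Geometry of interaction I: Interpretation of System F. In \emph{Logic Colloquium '88}. North-Holland, 1989.

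\bibitem{goi2} J.-Y.~Girard. Geometry of interaction II: Deadlock-free algorithms. In \emph{COLOG-88}. Springer, 1990.

\bibitem{lll} J.-Y.~Girard. Light linear logic. \emph{Information and Computation} 143(2), 1998.

\bibitem{goi4} J.-Y.~Girard. Geometry of interaction IV: The feedback equation. In \emph{Logic Colloquium '03}. Association for Symbolic Logic, 2006.

\bibitem{jsv} A.~Joyal, R.~Street and D.~Verity. Traced monoidal categories. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 119(3), 1996.

\bibitem{perceptrons} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{seiller-full} T.~Seiller. Interaction graphs: Full linear logic. In \emph{LICS}, 2016.

\bibitem{seiller-exp} T.~Seiller. Interaction graphs: Exponentials. \emph{Logical Methods in Computer Science} 15(3:25), 2019.

\end{thebibliography}

\end{document}
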